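\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Prob}{\mathrm{P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Er}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\pf}[1]{\medskip\noindent\textbf{Proof of #1.}\ }
\newcommand{\step}[1]{\smallskip\noindent\textit{#1}\ }
\newcommand{\done}{\hfill$\blacksquare$}

\begin{document}

\title{Universality of Empirical Distributions of Eigenvalues\\ of Product Ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}
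\maketitle

\begin{abstract}
\noindent Let $\X$ be an $n\times n$ matrix whose entries are i.i.d.\ with mean zero and variance one, and let $Q$ be any invertible matrix. We find the joint empirical distribution of the moduli and arguments of the eigenvalues of $\X Q$. If the entries are not confined to a line, the arguments are asymptotically uniform, with no condition on $Q$. For real matrices we give a necessary and sufficient condition on the singular values of $Q$. The result is applied to the product of $m$ independent copies of $\X$. Jiang and Qi found the limit law of such a product for complex Gaussian entries and arbitrary $m=m_n$, and conjectured that it is universal. We prove this, with convergence in probability, for entries with two moments that are not confined to a line. No smoothness is needed if $m=e^{o(n)}$, and a bounded logarithmic potential suffices for every $m$. For real entries the same law holds when $m=o(n)$, and this range cannot be enlarged in general.
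\end{abstract}

\noindent\textbf{Keywords:} non-symmetric random matrix, product ensemble, eigenvalue, empirical distribution, universality.

\noindent\textbf{AMS Subject Classification:} Primary 60B20; Secondary 15B52, 60G42.

\section{Introduction}

Consider the eigenvalues $Z_j=|Z_j|e^{\mathrm{i}\Theta_j}$ of a product $\X_1\cdots\X_m$ of independent $n\times n$ random matrices. For complex Ginibre factors, Jiang and Qi (2019, Theorem 2) proved that the pairs $(\Theta_j,|Z_j|^{2/m}/n)$ become uniformly distributed on $[0,2\pi)\times[0,1]$, however $m$ depends on $n$. In their Comment 3 they conjectured the same for non-Gaussian entries. That conjecture is the subject of this paper.

The difficulty lies in the arguments. The moduli are spread over about $m$ dyadic scales, and their distribution is determined once the logarithm of the characteristic polynomial is known up to $o(nm)$. For the arguments one needs its angular variation up to $o(n/m)$. When $m\ge n$, this amounts to following the phases of individual eigenvalues.

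Jiang and Qi deduce their result from a general theorem on determinantal point processes. No such structure is available here. We replace it by a general theorem in which a single factor is random and the product of the others is arbitrary. We use the following notation.

$\bullet$ $\xi$ is a fixed complex random variable with $\E\xi=0$ and $\E|\xi|^2=1$, and $\tau=\E\xi^2$. Thus $|\tau|=1$ exactly when $\xi$ is a constant multiple of a real random variable.

$\bullet$ $\X$ is an $n\times n$ matrix whose entries are independent copies of $\xi$.

$\bullet$ $\mu_n\Rightarrow\mu$ means weak convergence in probability as $n\to\infty$, and $\mathit{Unif}(A)$ is the uniform law on $A$. Arguments are taken in $[0,2\pi)$, with $\arg0=0$.

$\bullet$ If $Q$ is invertible with singular values $\sigma_1,\dots,\sigma_n$, then $N(Q)$ is the number of intervals $[e^\ell,e^{\ell+1})$, $\ell\in\mathbb Z$, that contain some $\sigma_j$. For $t\ge0$ define $\kappa(t)\in[0,n]$ and $F_Q(t)$ by
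\begin{equation}\label{FQ}
\sum_{j=1}^n\frac{1}{\kappa(t)+t^2/\sigma_j^2}=1,\qquad F_Q(t)=1-\frac{\kappa(t)}{n},
\end{equation}
with $\kappa(t)=0$ when $t^2\ge\sum_j\sigma_j^2$. Then $F_Q$ is a continuous distribution function.

\begin{theorem}\label{general}
Let $Q=Q_n$ be any deterministic invertible $n\times n$ matrices, and let $Z_j=|Z_j|e^{\mathrm{i}\Theta_j}$, $1\le j\le n$, be the eigenvalues of $\X Q$.

\noindent\textbf{(a).} We have $\frac1n\sum_j\delta_{F_Q(|Z_j|)}\Rightarrow \mathit{Unif}[0,1]$.

\noindent\textbf{(b).} If $|\tau|<1$, or if $N(Q)=o(n)$, then
\begin{equation}\label{joint}
\frac1n\sum_{j=1}^n\delta_{(\Theta_j,\,F_Q(|Z_j|))}\Rightarrow \mathit{Unif}\big([0,2\pi)\times[0,1]\big).
\end{equation}

\noindent\textbf{(c).} If $\xi$ and $Q$ are real, then \eqref{joint} holds if and only if $N(Q)=o(n)$. When this condition fails, $\limsup_n\frac1n\E\#\{j:Z_j\in(0,\infty)\}>0$.
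\end{theorem}

For $Q=I$ we have $F_Q(t)=\min(t^2/n,1)$, and \eqref{joint} is the circular law under finite variance (Tao and Vu, 2010), in probability. In general, \eqref{FQ} is the radial law of Haagerup and Larsen (2000) for a circular element times a free element. The matrix $\X Q$ was studied by Bordenave (2011) and by Xi, Yang and Yin (2016), under assumptions that control the singular values of $Q$. In Theorem \ref{general} the singular values may lie on $n$ different scales, and all scales are described at once.

\subsection{Products of Matrices with I.I.D.\ Entries}

Let $\X_1,\dots,\X_m$ be independent copies of $\X$. For fixed $m$ the limiting spectral law of their product is known to be universal; see G\"otze and Tikhomirov (2010), Bordenave (2011) and O'Rourke and Soshnikov (2011). For arbitrary $m=m_n$, Hanin and Jiang (2025) proved universality for the singular values. The closest result on eigenvalues is due to Han (2026, Section 1.3). Assuming bounded densities and a finite fourth moment, he proved for every sequence $m_n$ that the $nm$ complex $m$-th roots of the $Z_j$, divided by $\sqrt n$, obey the circular law. When $m\to\infty$, these roots are equidistributed in angle whatever the $\Theta_j$ are. His theorem then determines the moduli and gives no information on the arguments.

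\begin{theorem}\label{product}
Let $m=m_n\ge1$, and assume that
\begin{equation}\label{H}
\log m=o(n)\qquad\text{or}\qquad\sup_{w\in\mathbb C}\E\log^+\frac1{|\xi-w|}<\infty .
\end{equation}
Let $Z_j=|Z_j|e^{\mathrm{i}\Theta_j}$, $1\le j\le n$, be the eigenvalues of $\X_1\cdots\X_m$.

\noindent\textbf{(a).} We have $\frac1n\sum_j\delta_{|Z_j|^{2/m}/n}\Rightarrow \mathit{Unif}[0,1]$.

\noindent\textbf{(b).} If $|\tau|<1$, or if $m=o(n)$, then
\[
\frac1n\sum_{j=1}^n\delta_{(\Theta_j,\,\frac1n|Z_j|^{2/m})}\Rightarrow \mathit{Unif}\big([0,2\pi)\times[0,1]\big).
\]
\end{theorem}

The second condition in \eqref{H} holds if $\xi$ has a bounded density on $\mathbb R$ or on $\mathbb C$, and then $m$ is unrestricted. Part (a) thus reduces the four moments in Han's result on the moduli to two, and it admits discrete entries when $m=e^{o(n)}$. Part (b) is the conjectured law. To our knowledge it was not known for general entries with any sequence $m\to\infty$.

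The condition $m=o(n)$ cannot be relaxed for real entries in general. Akemann and Byun (2022, Theorem 1.1) proved that for real Gaussian factors, even $n$ and $m=\alpha n$ with $\alpha>0$, the expected fraction of real eigenvalues has a positive limit.

\subsection{Structure of the Resolvent under Row Exposure}\label{tools}

We expose all but $L$ rows of $\X$, with $L$ large and fixed, and show that a regularized resolvent hardly moves. The last $L$ rows then act through finitely many linear forms, which are asymptotically Gaussian.

Several ingredients have precedents. The regularized resolvent is a variant of Girko's Hermitization. We adjust its regularization along a characteristic, as in von Soosten and Warzel (2019). Sah, Sahasrabudhe and Sawhney (2023) prove a circular law by exposing rows and columns in turn. Bordenave (2011) and Han (2026) condition on all factors but one. Gaussian behavior of null vectors appears in Nguyen (2015), and Fyodorov (2025) applies the Kac--Rice formula to deformed Ginibre matrices.

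Fix $\epsilon\in(0,1)$ and a deterministic invertible $Q$. Write $\zeta=s+\mathrm{i}\theta$ with $\theta$ taken modulo $2\pi$, and set
\[
r(s)=nF_Q(e^s),\quad \kappa_0=n-r(s),\quad s_j=\log(\sqrt n\,\sigma_j),\quad d(s)=\sum_je^{-|s-s_j|}.
\]
Note that $\int d\dd s=2n$. The \emph{bulk} is the set of $s$, or of $\zeta$, with $\kappa_0\ge\epsilon n$. In the variable $s$ it is a left half-line. Constants $C,c>0$ may depend on $\epsilon$ and the law of $\xi$, and $L$ is always at least a large constant. The symbol $\eta_L$ denotes a deterministic quantity, varying from line to line, with $\lim_{L\to\infty}\limsup_{n\to\infty}\eta_L=0$. All estimates are uniform in $Q$ and over the bulk.

Let $A=-e^\zeta Q^{-1}=\sum_j\lambda_ju_jv_j^*$ be a singular value decomposition, with $\lambda_j=\sqrt n\,e^{s-s_j}$. Our object is
\[
R(\zeta)=\sum_{j=1}^n\frac1{1-Z_je^{-\zeta}}=\tr A(\X+A)^{-1}.
\]
Put $\beta_j=\lambda_j\sqrt{\kappa_0}/(\kappa_0+\lambda_j^2)$. Differentiating \eqref{FQ} and using $\sum_j(\kappa_0+\lambda_j^2)^{-2}\ge1/n$ shows that $F_Q(e^s)$ is $2$-Lipschitz in $s$. It also gives the second of the following bounds in the bulk; the other two are immediate from \eqref{FQ}:
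\begin{equation}\label{basic}
\beta_j\asymp e^{-|s-s_j|},\qquad 0\le r'\le Cd,\qquad \big|\kappa_0-\#\{j:s_j\ge s\}\big|\le Cd .
\end{equation}

For an $n\times n$ matrix $Y$, a set $S\subset\{1,\dots,n\}$ with coordinate projection $1_S$, and $\kappa>0$, define
\[
H=\begin{pmatrix}\kappa I&Y^*\\Y&-1_S\end{pmatrix},\qquad \G(Y,S,\kappa)=H^{-1}=\begin{pmatrix}\Gamma&G\\G^*&-\Lambda\end{pmatrix}.
\]
The inverse exists when the rows of $Y$ outside $S$ are linearly independent. Direct multiplication gives
\begin{equation}\label{blocks}
\begin{gathered}
\Lambda=\kappa(\kappa1_S+YY^*)^{-1},\qquad \kappa\Gamma=I-Y^*(\kappa1_S+YY^*)^{-1}Y,\\
\kappa G=Y^*\Lambda,\qquad YG+1_S\Lambda=I,\qquad Y\Gamma=1_SG^* .
\end{gathered}
\end{equation}
A subscript $S$ on a matrix selects the rows in $S$. Let the columns of $V$ be a basis of the common kernel of the rows of $Y$ outside $S$, normalized so that $W=(YV)_S$ satisfies $\kappa V^*V+W^*W=I$. By \eqref{blocks}, $\Gamma=VV^*$, and $Ge_i=VW^*e_i$ for $i\in S$. In particular $\|\Gamma\|\le1/\kappa$. With $J=\diag(I,-I)$ we have $HJ+JH=2\diag(\kappa I,1_S)$. This and \eqref{blocks} give
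\begin{equation}\label{ward}
\G\diag(\kappa I,1_S)\,\G=\diag(\Gamma,\Lambda),\qquad \kappa\tr\Gamma=\sum_{i\in S}\Lambda_{ii},\qquad 0\le\Lambda_{ii}\le1\ \ (i\in S).
\end{equation}

The \emph{test vectors} are the $e_l$ and $v_j$, placed in the first block of $\mathbb C^{2n}$, and the $u_j$, placed in the second. We write $\G_{ab}=a^*\G b$. The deterministic matrix $\M=\G(A,\{1,\dots,n\},\kappa_0)$ satisfies
\begin{equation}\label{Mfacts}
\sum_j\M_{v_jv_j}=1,\qquad \sum_j\lambda_j\M_{v_ju_j}=r,\qquad \lambda_j|\M_{v_jv_j}\M_{u_ju_j}|^{1/2}=\beta_j .
\end{equation}

Call a position of $\X$ a \emph{hole} if its entry exceeds $n^{0.1}$ in modulus. Let $\F_n$ be generated by the holes and their entries, put $\X^\circ=\E(\X|\F_n)$, and let $x_i$ be the rows of $\X-\X^\circ$. The entries of $\X^\circ$ are i.i.d.\ and centered, with variance $o(1)$. Given $\F_n$, the entries of the $x_i$ are independent, centered and $O(n^{0.1})$. They vanish at the holes, and elsewhere they have a common variance $\varsigma_n^2\to1$. Replacing $(\X,Q)$ by $(\X/\varsigma_n,\varsigma_nQ)$ changes $F_Q$ by $o(1)$ uniformly and $N(Q)$ by a factor of at most two. So we assume $\varsigma_n=1$. The pseudo-variance off the holes is then some $\tau_n\to\tau$.

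Expose the rows $x_i$ in an independent uniformly random order. At \emph{stage} $k$, the set $S_k$ of unexposed indices has $k$ elements, and $\F_k$ records $\F_n$ and the exposures so far. Set
\[
Y_k=A+\X^\circ+\sum_{i\notin S_k}e_ix_i,\qquad \G^k=\G(Y_k,S_k,\kappa_k),
\]
where $\kappa_k$ is chosen so that $\tr\Gamma^k=1$. It is unique when it exists.

\begin{prop}\label{stable}
There are events $\Omega_n\supset\Omega_{n-1}\supset\cdots$, with $\Omega_k\in\F_k$, such that on $\Omega_k$ the matrix $\G^k$ exists and
\begin{equation}\label{regular}
\epsilon k/4\le\kappa_k\le k,\qquad |\G^k_{e_la}|^2\le n^{-0.9}|\G^n_{aa}|\quad\text{for all $l$ and all test vectors $a$}.
\end{equation}
Moreover $\Prob(\Omega_L^c)\le\eta_L$, and for all test vectors $a,b$,
\begin{equation}\label{iso}
\E\Big[1_{\Omega_L}\max_{L\le k\le n}|\G^k_{ab}-\M_{ab}|\Big]\le\eta_L\,|\M_{aa}\M_{bb}|^{1/2}.
\end{equation}
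\end{prop}

At stage $L$ we drop the stage index. Let $x_S$ be the $L\times n$ matrix of unexposed rows, and put
\[
V_1=-GAV,\quad W_1=\Lambda_SAV,\quad B=x_SV+W,\quad B_1=x_SV_1+W_1,\quad \hat V=(V,V_1/d).
\]
We also set
\[
\V=\kappa\|V_1\|_{HS}^2+\|W_1\|_{HS}^2,\qquad \nu_a=\max_{L\le k\le n}|\G^k_{aa}|^{1/2},\qquad \omega=\frac1d\sum_j\lambda_j\nu_{v_j}\nu_{u_j}.
\]

\begin{prop}\label{last}
There is an event $\Omega_L^*\subset\Omega_L$ in $\F_L$, of probability at least $1-\eta_L$, on which $|\tr AG-r|\le\eta_Ld$ and $\omega\le C$. Further, the following hold.

\noindent(i) On $\Omega_L$, if $B$ is invertible then $R=\tr AG+\tr B^{-1}B_1$.

\noindent(ii) On $\Omega_L$ we have $\V=\tr(\Lambda A\Gamma A^*)$, and $\int_{\rm bulk}1_{\Omega_L}\V\dd s\dd\theta\le Cn$.

\noindent(iii) Fix $L$. Any sequence of bulk points and realizations of $\F_L$ in $\Omega_L^*$ has a subsequence along which $\kappa$, $W$, $W_1/d$, $\hat V^*\hat V$ and $\hat V^\top\hat V$ converge. Along it, $x_S\hat V$ converges in conditional law to a matrix with i.i.d.\ centered Gaussian rows, of covariance $\lim\hat V^*\hat V$ and pseudo-covariance $\tau\lim\hat V^\top\hat V$. The limit of $B$ is almost surely invertible. The same holds jointly for two sequences of bulk points.
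\end{prop}

The next result makes these Gaussian limits rotation-invariant, and independent at distant scales. A prime marks objects built from a second bulk point $\zeta'$, with the same $\X$ and the same order of exposure.

\begin{prop}\label{overlap}
Fix $L$. On $\Omega_L^*\cap\Omega_L^{*\prime}$ the following hold in probability as $n\to\infty$.

\noindent(i) If $|\tau|<1$, then $\hat V^\top\hat V'\to0$. Here $\zeta'=\zeta$ is allowed.

\noindent(ii) If $d(s)$ and $d(s')$ are bounded and $\liminf|r(s)-r(s')|/n>0$, then $\hat V^*\hat V'\to0$.
\end{prop}

\begin{lemma}\label{gauss}
Let $\epsilon L/4\le\kappa\le L$. Let $V$ be $n\times L$ of rank $L$ and $W$ be $L\times L$, with $\kappa V^*V+W^*W=I$ and $\tr V^*V=1$. Let $v,w$ be vectors with $\kappa V^*v+W^*w=0$ and $\kappa\|v\|^2+\|w\|^2\le1$. Let $a\in\mathbb C^L$ be a unit vector and $\mathbf g$ an $L\times n$ standard complex Gaussian matrix. Then $\mathcal U=a^*(\mathbf gV+W)^{-1}(\mathbf gv+w)$ satisfies $\E|\mathcal U|^{3/2}\le C$ and $|\E\,\mathcal U|\le\eta_L$.
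\end{lemma}

\medskip

\noindent\textbf{Comments}. We record what is left open, and one further consequence.

1. We prove convergence in probability. The almost sure convergence that Jiang and Qi obtain for Gaussian entries is not established here.

2. Some condition like \eqref{H} is necessary. If $\xi$ has an atom of mass $p$ and $mp^{n^2}\to\infty$, then with high probability some factor has rank at most one, and Theorem \ref{product} fails. For laws with atoms we do not decide the range between $m=e^{o(n)}$ and $m=e^{Cn^2}$. If $\xi$ has no atoms and $|\tau|<1$, Theorem \ref{general} gives uniform arguments for every $m$, without \eqref{H}.

3. For real non-Gaussian entries we do not prove that the law in Theorem \ref{product}(b) fails when $m\ge cn$. By Theorem \ref{general}(c), this is a question about $N(\X_2\cdots\X_m)$ alone.

4. Theorem \ref{general} needs only one factor with i.i.d.\ entries. The others may be truncated unitary or orthogonal matrices, inverses, or any invertible matrices independent of that factor.

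\medskip

Section \ref{p1} proves the results of Section \ref{tools}. Theorems \ref{general} and \ref{product} are proved in Sections \ref{p2} and \ref{p3}.

\section{Proofs}

We write $\|\cdot\|_p$ for the $L^p$ norm of a random variable. Two standard inequalities are used. For a martingale with differences $\Delta_k$ and $p\ge2$, the $p$-th moment of its maximum is at most
\[
C_p\,\E\Big(\sum_k\E(|\Delta_k|^2\,|\,\text{past})\Big)^{p/2}+C_p\sum_k\E|\Delta_k|^p
\]
(Burkholder, 1973). The $L^p$ norm of an off-diagonal quadratic form in independent centered variables is at most a constant times that of the bilinear form in two independent copies (de la Pe\~na and Gin\'e, 1999).

\subsection{Proofs of Propositions \ref{stable}--\ref{overlap} and Lemma \ref{gauss}}\label{p1}

\pf{Proposition \ref{stable}}
Call stage $k$ \emph{regular} if $\G^k$ exists, \eqref{regular} holds, each row has at most $n^{0.8}$ holes, and each column has at most $k^{0.9}$ holes in the rows of $S_k$. For $k=n$ we also require $|\kappa_n-\kappa_0|\le\delta_nn$, with $\delta_n\to0$ chosen below. A position is a hole with probability $o(n^{-0.2})$. Since $\Prob(\mathrm{Bin}(k,p)\ge t)\le(ekp/t)^t$, the conditions on holes hold for all $k\ge L$ with probability $1-o(1)$.

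Let $i$ be the row exposed after stage $k$. Dropping the stage index, put $x=x_i$, $g=Ge_i$ and $q=\Lambda_{ii}$. Call this step \emph{good} if
\begin{equation}\label{good}
\max\big\{|x\Gamma x^*-1|,\ |xg|,\ k|x\Gamma^2x^*-\tr\Gamma^2|,\ k|x\Gamma g|\big\}\le k^{-1/20}.
\end{equation}
Let $\Omega_k$ be the event that stages $n,\dots,k$ are regular and the steps between them are good.

\step{Step 1: the initial stage.}
Let $\tilde\G=\G(Y_n,S_n,\kappa_0)$, let $\mathcal X$ be the Hermitian matrix with lower left block $\X^\circ$ and zero diagonal blocks, and let $D=\diag(\kappa_0I,I)$. The resolvent identity and \eqref{ward} give
\[
|\tilde\G_{ab}-\M_{ab}|\le|\tilde\G_{aa}|^{1/2}\chi_b,\qquad \chi_b=\|D^{-1/2}\mathcal X\M b\|,\qquad \E\chi_b^2=o(1)\frac n{\kappa_0}|\M_{bb}|.
\]
Taking $a=b$ gives $|\tilde\G_{aa}|\le2|\M_{aa}|+\chi_a^2$. Hence $\E|\tilde\G_{ab}-\M_{ab}|=o(1)|\M_{aa}\M_{bb}|^{1/2}$, and so $\tr\tilde\Gamma\to1$ in probability.

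Now $\partial_\kappa(1/\tr\Gamma)=\tr\Gamma^2/(\tr\Gamma)^2\ge1/n$. Thus for some $\delta_n\to0$, with probability $1-o(1)$, the number $\kappa_n$ exists and $|\kappa_n-\kappa_0|\le\delta_nn$. By \eqref{ward}, $|\partial_\kappa\G_{ab}|\le|\G_{aa}\G_{bb}|^{1/2}/\kappa$ and $|\G^n_{e_la}|^2\le|\G^n_{aa}|/\kappa_n$. Therefore $\Prob(\Omega_n)\to1$ and
\begin{equation}\label{start}
\E\,1_{\Omega_n}|\G^n_{ab}-\M_{ab}|=o(1)|\M_{aa}\M_{bb}|^{1/2}.
\end{equation}

\step{Step 2: a step is good with high probability.}
Work on $\Omega_k$, conditionally on $\F_k$ and $i$. By \eqref{regular}, $\|\Gamma\|\le C/k$ and $\Gamma_{ll}\le n^{-0.9}$. For any vector $y$, Burkholder's inequality gives
\begin{equation}\label{linear}
\|xy\|_p\le C_p\big(\|y\|+n^{0.1}\max_l|y_l|\big).
\end{equation}
Both $g$ and $k\Gamma g$ have the form $\Gamma^{1/2}\phi$ with $\|\phi\|\le C$. For these vectors the right side of \eqref{linear} is at most $C_pk^{-0.35}$.

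Next let $D$ be $\Gamma$ or $k\Gamma^2$, so that $0\le D\le C\Gamma$. The holes change the mean of $xDx^*$ by at most $Cn^{-0.1}$. The centered diagonal part has $L^p$ norm at most $C_pn^{0.2}(\sum_lD_{ll}^2)^{1/2}\le C_pn^{-0.25}$. Note that $\|Dx^*\|^2\le\|D\|\,xDx^*$ and $|(Dx^*)_l|^2\le D_{ll}\,xDx^*$. By decoupling and \eqref{linear}, the off-diagonal part has $L^p$ norm at most $C_pk^{-0.35}\|xDx^*\|_p^{1/2}+C_pn^{-0.25}$. It follows first that $\|xDx^*\|_p\le C_p$, and then that $\|xDx^*-\tr D\|_p\le C_pk^{-0.1}$. Taking $p=200$,
\begin{equation}\label{bad}
\Prob(\text{the step is not good}\mid\F_k,i)\le Ck^{-10}.
\end{equation}

\step{Step 3: the update on a good step.}
Let $\Pi=\diag(I,0)$. Let $\mathbf x$ be $x^*$ placed in the first block, let $\mathbf e$ be $e_i$ placed in the second, and put $U=(\mathbf x,\mathbf e)$. Exposing row $i$ and changing $\kappa$ by $\delta\in[-2,2]$ adds $\delta\Pi+U\left(\begin{smallmatrix}0&1\\1&1\end{smallmatrix}\right)U^*$ to $H$. We have
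\[
\G_\delta:=(H+\delta\Pi)^{-1}=\G-\G\Pi_\delta\G,\qquad \Pi_\delta=\diag\big(\delta(I+\delta\Gamma)^{-1},0\big).
\]
Thus $\G_\delta U=\G(U+U_1)$ with $U_1=-\Pi_\delta\G U$, and $U_1U_1^*\le C\Pi/k$ by \eqref{good}. By the Woodbury formula, the new inverse is $\G-\G\Sigma\G$, where
\[
\Sigma=\Pi_\delta+(U+U_1)\Big[\begin{pmatrix}-1&1\\1&0\end{pmatrix}+U^*\G_\delta U\Big]^{-1}(U+U_1)^* .
\]
By \eqref{good}, $U^*\G_\delta U=\diag(1,-q)+O(k^{-1/20})$. So the inverse in the middle is $\left(\begin{smallmatrix}q&1\\1&0\end{smallmatrix}\right)+O(k^{-1/20})$, and
\[
\Sigma=\delta\Pi+q\mathbf x\mathbf x^*+\mathbf x\mathbf e^*+\mathbf e\mathbf x^*+\Sigma_1,\qquad \pm\Sigma_1\le Ck^{-1/20}(UU^*+\Pi).
\]
By \eqref{good} again, the trace of the new $\Gamma$ is $1-(\delta+q)\tr\Gamma^2+O(k^{-21/20})$. Since $\Gamma$ has rank $k$, we have $\tr\Gamma^2\ge1/k$. By the intermediate value theorem $\kappa_{k-1}$ exists, and
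\begin{equation}\label{update}
\begin{gathered}
\kappa_{k-1}=\kappa_k-q+O(k^{-1/20}),\\
\G^{k-1}=\G-\G\big[q(\mathbf x\mathbf x^*-\Pi)+\mathbf x\mathbf e^*+\mathbf e\mathbf x^*+\Sigma_2\big]\G,\qquad \pm\Sigma_2\le Ck^{-1/20}(UU^*+\Pi).
\end{gathered}
\end{equation}

\step{Step 4: summing the increments.}
Condition on $\F_n$. Freeze $\G^k$ and $\kappa_k/k$ just before the first step that is not good, or at the first stage that is not regular. For a test vector $a$, let $y_a$ be the first block of $\G a$ and put
\[
z_a=\mathbf e^*\G a,\qquad \varrho_a^2=|xy_a|^2+|z_a|^2+\|y_a\|^2,\qquad \mu_a^2=|\G_{aa}|+|\G^n_{aa}|.
\]
On a good step, the increment $\Delta_{ab}$ of $\G_{ab}$ is
\[
-q\big(\overline{xy_a}\,xy_b-y_a^*y_b\big)-\overline{xy_a}\,z_b-\bar z_a\,xy_b+O(k^{-1/20}\varrho_a\varrho_b).
\]
Let $\E_k$ be the expectation given $\F_k$, under which $i$ is uniform in $S_k$. By \eqref{ward}, $|z_a|\le\mu_a$ and $\E_k\varrho_a^2\le C\mu_a^2/k$. By \eqref{regular} and \eqref{linear}, $\|xy_a\|_p\le C_pk^{-0.35}\mu_a$ given $i$. The terms linear in $x$ have mean zero given $i$. The quadratic term has a mean only because of the holes, and the bound on holes per column makes it at most $k^{-0.1}\|y_a\|\|y_b\|$. Using \eqref{bad} and Cauchy--Schwarz to account for the steps that are not good, we obtain, for $p\ge2$,
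\[
|\E_k\Delta_{ab}|\le Ck^{-21/20}\mu_a\mu_b,\qquad \E_k|\Delta_{ab}|^p\le C_pk^{-21/20}(\mu_a\mu_b)^p .
\]
Take $p=60$, and let $\bar\mu_a$ be the maximum of $\mu_a$ over $L\le k\le n$, which is bounded for each $n$ given $\F_n$. Burkholder's inequality gives
\[
\Big\|\max_{L\le k\le n}|\G^k_{ab}-\G^n_{ab}|\Big\|_p\le CL^{-1/(20p)}\|\bar\mu_a^2\|_p^{1/2}\|\bar\mu_b^2\|_p^{1/2}.
\]
With $a=b$ this shows $\|\bar\mu_a^2\|_p\le4|\G^n_{aa}|$ for large $L$. Hence the left side is at most $\eta_L|\G^n_{aa}\G^n_{bb}|^{1/2}$. Together with \eqref{start}, this proves \eqref{iso}.

It remains to bound $\Prob(\Omega_L^c)$. Since $\G^n_{e_le_l}\le C/n$, Markov's inequality and a union bound show that the second part of \eqref{regular} fails with probability at most $Cn^{2-0.05p}=o(1)$. By \eqref{ward}, $\E_kq=\kappa_k/k\le1$. By \eqref{update}, the increments of $\kappa_k/k$ are then $O(1/k)$, with conditional mean $O(k^{-21/20})$. This process starts above $\epsilon/2$, so by Doob's inequality it falls below $\epsilon/4$ with probability at most $\eta_L$. Finally, \eqref{bad} is summable over $k\ge L$. \done

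\pf{Proposition \ref{last}}
We have $\tr AG=\sum_j\lambda_j\G_{v_ju_j}$. The existence of $\Omega_L^*$ therefore follows from \eqref{basic}, \eqref{Mfacts}, \eqref{iso} and Markov's inequality.

(i) The matrix $\X+A$ is $Y$ with $x_S$ added to the rows in $S$. Hence $(\X+A)V$ equals $B$ in these rows and zero elsewhere. Using $YG+1_S\Lambda=I$, we check that
\[
(\X+A)^{-1}=G+VB^{-1}(\Lambda_S-x_SG).
\]
Multiplying by $A$ and taking the trace gives (i). We note two further facts. First, $\det(\X+A)$ is a nonzero $\F_L$-measurable multiple of $\det B$. Second, by \eqref{blocks} and \eqref{ward}, for any vector $b$ the pair $(v,w)=(-Gb,\Lambda_Sb)$ satisfies
\begin{equation}\label{orth}
\kappa V^*v+W^*w=0,\qquad \kappa\|v\|^2+\|w\|^2=b^*\Lambda b .
\end{equation}

(ii) The formula for $\V$ follows from \eqref{orth}. By \eqref{blocks}, $\Lambda$ and $\kappa\Gamma$ increase with $\kappa$. So $\V$ is at most $4/\epsilon$ times the value of $\tr(\Lambda A\Gamma A^*)$ at $\kappa=L$. Since $\partial_\zeta Y=A$, that value is $\partial_\zeta\partial_{\bar\zeta}\log\det(L1_S+YY^*)$. By Cauchy--Binet, the determinant is a sum of squared moduli of polynomials of degree at most $n$ in $e^\zeta$, not all zero. Its logarithm is subharmonic, and the integral of this derivative is at most $\pi n$.

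(iii) On $\Omega_L^*$, the matrices $\hat V$, $W$ and $W_1/d$ are bounded, by \eqref{orth} and $\omega\le C$. By \eqref{regular}, each row of $\hat V$ has norm at most $Cn^{-0.45}$. So $x_i\hat V$ is a sum of independent vectors of norm $O(n^{-0.35})$, and the holes change its covariance by $O(n^{-0.1})$. Lindeberg's theorem gives the limit. Expanding in minors and applying Cauchy--Binet, the limit of $B$ satisfies
\[
\E|\det B|^2=\int_0^\infty e^{-t}\det(tV^*V+W^*W)\dd t>0,
\]
with the limiting Gram matrices on the right. Thus $\det B$ is a nonzero polynomial in independent real Gaussian variables, and is almost surely nonzero. \done

\pf{Proposition \ref{overlap}}
\step{Step 1: the overlap at one step.}
Work at stage $k$, on $\Omega_k\cap\Omega_k'$. Put $\mathsf x=xV$, and let $\mathsf w$ be row $i$ of $W$, so that $g=V\mathsf w^*$. On a step that is good for both processes, \eqref{update} gives $\Gamma^{k-1}=V(I-\Xi)V^*$, where
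\[
\Xi=q(\mathsf x^*\mathsf x-V^*V)+\mathsf x^*\mathsf w+\mathsf w^*\mathsf x+\Xi_1,\qquad \pm\Xi_1\le Ck^{-1/20}\Phi,\qquad \Phi=\mathsf x^*\mathsf x+\mathsf w^*\mathsf w+k^{-1}I .
\]
On other steps set $\Xi=\Xi'=0$. As in the proof of Proposition \ref{stable}, $\E_k\Phi\le CI/k$ and $\|\E_k\Xi\|\le Ck^{-21/20}$.

Let $T=V^*V'$ and $\gamma=\|T\|_{HS}^2=\tr\Gamma\Gamma'$, so that $\gamma\le C/k$. The next value of $\gamma$ is $\tr[(I-\Xi)T(I-\Xi')T^*]$. Consider the $2\times2$ matrix $t=\binom{\mathsf x}{\mathsf w}T\binom{\mathsf x'}{\mathsf w'}^*$. We claim that
\begin{equation}\label{tt}
\E_k\|t-\diag(\gamma,g^*g')\|^2\le Ck^{-1.1}\gamma,\qquad \E_k\|t\|^2\le C\gamma/k .
\end{equation}
Indeed, $\E_k\|T\mathsf w'^*\|^2\le\gamma/k$, and likewise for $\mathsf wT$. So $t_{22}=g^*g'$ has second moment at most $\gamma/k$, while $t_{12}$ and $t_{21}$ have second moments at most $C\gamma/k^2$. For $t_{11}=x\Gamma\Gamma'x^*$ we use
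\[
\|\Gamma\Gamma'\|_{HS}^2\le C\gamma/k^2,\qquad |(\Gamma\Gamma')_{ll}|^2\le\Gamma_{ll}(\Gamma'\Gamma\Gamma')_{ll},\qquad \tr\Gamma'\Gamma\Gamma'\le C\gamma/k .
\]
Given $i$, the variance of $t_{11}$ is then at most $C\gamma/k^2+Cn^{0.2-0.9}\gamma/k$. The squared bias caused by the holes is at most $Cn^{0.8-0.9}\gamma/k$. This proves \eqref{tt}.

By \eqref{tt}, $\E_k\tr(\Phi T\Phi'T^*)\le C\gamma/k$. If $\pm D\le\Phi$ and $\pm D'\le\Phi'$, then $|\tr(DTD'T^*)|\le\tr(\Phi T\Phi'T^*)$. Hence $\Xi_1$ and $\Xi_1'$ contribute $O(k^{-21/20}\gamma)$ to $\E_k\tr(\Xi T\Xi'T^*)$. The terms $V^*V$ and $V'^*V'$ have norm $O(1/k)$ and contribute $O(\gamma/k^2)$. What remains is $\tr\big[\left(\begin{smallmatrix}q&1\\1&0\end{smallmatrix}\right)t\left(\begin{smallmatrix}q'&1\\1&0\end{smallmatrix}\right)t^*\big]$. By \eqref{tt} and \eqref{bad}, the increment $\Delta\gamma$ satisfies
\begin{equation}\label{dgamma}
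\E_k\Delta\gamma=\gamma\,\E_k\big(qq'\gamma+2\re g^*g'\big)+O(k^{-21/20}\gamma),\qquad \E_k|\Delta\gamma|\le C\gamma/k .
\end{equation}

For part (i), replace the primed process by its complex conjugate, so that $\gamma=\|V^\top V'\|_{HS}^2$. The only change is that $t_{11}$ is centered at $\tau_n\gamma$. So in both cases
\[
\E_k\Delta\gamma\le\gamma\,\E_k\big(\vartheta qq'\gamma+2\|g\|\|g'\|\big)+Ck^{-21/20}\gamma,
\]
with $\vartheta=|\tau_n|^2$ in part (i) and $\vartheta=1$ in part (ii).

\step{Step 2: contraction.}
Formula \eqref{dgamma} with two equal processes applies to $\gamma_1=\tr\Gamma^2$ and $\gamma_2=\tr\Gamma'^2$. Both are of order $1/k$. Their increments are $O(k^{-2})$, because on a good step $\Gamma$ changes by $O(1/k)$ in trace norm. Put $\rho=\gamma/\sqrt{\gamma_1\gamma_2}\le1$. Taylor's formula and the arithmetic-geometric mean inequality give
\begin{align*}
\E_k\Delta\rho&\le\rho\,\E_k\Big[\vartheta qq'\gamma+2\|g\|\|g'\|-\tfrac12\big(q^2\gamma_1+q'^2\gamma_2\big)-\|g\|^2-\|g'\|^2+Ck^{-21/20}\Big]\\
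&\le\rho\Big[-\frac{c(1-\vartheta\rho)}k+Ck^{-21/20}\Big],
\end{align*}
where we used $\E_kq\ge\epsilon/4$. Suppose we also stop the process when $1-\vartheta\rho$ falls below a fixed positive constant. For large $k$, the mean of $\rho$ on the event of not having stopped then shrinks by a factor $1-c'/k$ at each step. At any large fixed stage $L_1$ it therefore tends to zero as $n\to\infty$.

In part (i) this extra stopping never occurs. In part (ii), say $\kappa_0-\kappa_0'\ge c_1n$, and let $\mathcal J=\{j:s_j\ge s'\}$. Since $d(s')$ is bounded, \eqref{basic} gives $|\mathcal J|=\kappa_0'+O(1)$. Hence
\[
\sum_{j\in\mathcal J}\M'_{v_jv_j}=1-o(1),\qquad \sum_{j\in\mathcal J}\M_{v_jv_j}\le\frac{|\mathcal J|}{\kappa_0}\le1-c_1+o(1).
\]
By \eqref{iso}, with probability $1-\eta_{L_1}$, the trace norm of $\Gamma-\Gamma'$ is at least $c_1/2$ at all stages $k\ge L_1$. On the other hand, let $\alpha=\sqrt{\gamma_1/\gamma_2}$. The matrix $\Gamma-\alpha\Gamma'$ has rank at most $2k$, trace $1-\alpha$, and squared Hilbert--Schmidt norm $2(1-\rho)\gamma_1$. So the trace norm of $\Gamma-\Gamma'$ is at most $C\sqrt{1-\rho}$. Thus in both parts, $\gamma\to0$ in probability at stage $L_1$, outside an event of probability $\eta_{L_1}$.

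\step{Step 3: from $V$ to $\hat V$.}
Fix $L_1>L$. By \eqref{update}, on a good step $\Gamma^{k-1}\le C\Gamma^k$, and for every vector $\phi$,
\[
|\phi^*(G^{k-1}-G^k)u_j|\le C(\phi^*\Gamma^k\phi)^{1/2}\varrho^k_{u_j}.
\]
Hence $V^L=V^{L_1}D$ and $G^Lu_j=G^{L_1}u_j+V^{L_1}c_j$, where $\|D\|\le C_{L_1}$ and $\|c_j\|\le C_{L_1}\sum_{L<k\le L_1}\varrho^k_{u_j}$. By \eqref{iso}, $\E\,1_{\Omega_k}(\varrho^k_{u_j})^2\le C|\M_{u_ju_j}|$. So $d^{-1}\sum_j\lambda_j\nu_{v_j}\|c_j\|$ has bounded mean on $\Omega_L$. Also $\|G^{L_1}u_j\|\le CL_1^{-1/2}\nu_{u_j}$. Consequently, on $\Omega_L^*$,
\[
\hat V=V^{L_1}\hat D+O(L_1^{-1/2}),
\]
with $\|\hat D\|$ tight for fixed $L_1$. The same holds for $\hat V'$. Let $n\to\infty$ and then $L_1\to\infty$. \done

\pf{Lemma \ref{gauss}}
Append a zero row to $V$, and write $(v,w)$ as the average of the pairs $(v\pm\kappa^{-1/2}e_{n+1},w)$. Since $\mathcal U$ is linear in $(v,w)$, we may assume that $\tilde V=(V,v)$ has rank $L+1$ and that $\tilde W=(W,w)$ satisfies $\kappa\tilde V^*\tilde V+\tilde W^*\tilde W=I$. Put $D=(\tilde V^*\tilde V)^{1/2}$ and $W_0=\tilde WD^{-1}$. Then
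\[
D^{-2}=\kappa+W_0^*W_0,\qquad 1\le\tr D^2\le1+1/\kappa .
\]
Let $\psi$ span the kernel of $\mathbf g\tilde V+\tilde W$, and regard $a$ as a vector of $\mathbb C^{L+1}$ with last coordinate zero. Then $\mathcal U=-a^*\psi/\psi_{L+1}$. The unit vector $\phi=D\psi/\|D\psi\|$ spans the kernel of $\mathbf g_0+W_0$, where $\mathbf g_0$ is an $L\times(L+1)$ standard complex Gaussian matrix.

The Kac--Rice formula (Aza\"{\i}s and Wschebor, 2009) gives the intensity of zeros of a smooth nondegenerate Gaussian field. It is the density of the field at zero times the conditional mean of the absolute Jacobian. Here $\mathbf g_0\phi$ is independent of $\mathbf g_0|_{\phi^\perp}$. With $u=\|W_0\phi\|^2$, the density of the line through $\phi$ on projective space is therefore proportional to
\[
e^{-u}\,\E\big|\det(\mathbf g_0+W_0)|_{\phi^\perp}\big|^2=e^{-u}\int_0^\infty e^{-t}\det\big(t+W_0(I-\phi\phi^*)W_0^*\big)\dd t\ \propto\ e^{-u}\phi^*\bar H\phi .
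\]
Here $\bar H=\int t(t+W_0^*W_0)^{-1}\mu(\mathrm dt)\le I$, and $\mu$ is the probability measure on $(0,\infty)$ with density proportional to $e^{-t}\det(t+W_0W_0^*)$.

If the line through $\psi$ were uniform, the line through $\phi$ would have density proportional to $(\kappa+u)^{-L-1}$. So the actual density of the line through $\psi$ is proportional to $h=h_1h_2\le1$, where
\[
h_1=(ye^{1-y})^{L+1},\qquad y=\frac{\kappa+u}{L+1}=\frac{\|\psi\|^2}{(L+1)\|D\psi\|^2},\qquad h_2=\frac{\psi^*D\bar HD\psi}{\|D\psi\|^2}.
\]
From now on let $\psi$ be a standard Gaussian vector, so that the moments of $\mathcal U$ are computed with the weight $h/\E h$.

We first show $\E h\ge c$. Since $\|D\|^2\le C/L$, Chebyshev's inequality gives $|y-1|\le CL^{-1/2}$ with probability at least $1/2$. On that event $h_1\ge c$ and $u\le2L$. The function $1/\tr(t+W_0W_0^*)^{-1}$ is at most $(1-1/\kappa)^{-1}$ at $t=\kappa$ and has derivative at least $1/L$. It is therefore at most one for $t\le\kappa/2$. So the density of $\mu$ increases on $(0,\kappa/2)$, and $\mu([\kappa/4,\infty))\ge1/2$. By Jensen's inequality, $h_2\ge\int t(t+u)^{-1}\mu(\mathrm dt)\ge c$ on the same event. Thus $\E h\ge c$, and
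\[
\E|\mathcal U|^{3/2}\le C\,\E|a^*\psi/\psi_{L+1}|^{3/2}\le C .
\]

The reflection $\tilde\psi=\psi-2aa^*\psi$ preserves the law and the norm of $\psi$, and changes the sign of $a^*\psi/\psi_{L+1}$. By H\"older's inequality, $|\E\,\mathcal U|\le C\|h(\psi)-h(\tilde\psi)\|_3$. The reflection changes $\|D\psi\|^2$ and $\psi^*D\bar HD\psi$ by $O(1/L)$ in $L^2$. The function $h_1$ is $C\sqrt L$-Lipschitz in $y$, and $\|D\psi\|\to1$ in probability. Hence the bounded variable $h(\psi)-h(\tilde\psi)$ tends to zero in probability as $L\to\infty$, uniformly in the data. \done

\subsection{Proof of Theorem \ref{general}}\label{p2}

By Proposition \ref{last}(iii), $\|B^{-1}\|$ is tight on $\Omega_L^*$ for fixed $L$. Also $\E(\|B_1\|_{HS}^2\mid\F_L)\le C\V$. So Proposition \ref{last}(i) gives
\begin{equation}\label{dense}
|R-r|\le\eta_Ld+\mathcal K\sqrt{\V}
\end{equation}
on $\Omega_L^*$, where $\mathcal K$ is tight as $n\to\infty$ for fixed $L$, uniformly over the bulk.

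\pf{part (a)}
Fix $u\in(0,1)$, take $\epsilon=(1-u)/2$, and let $r(s_*)=un$. The strip $|s-s_*|\le\epsilon/2$ lies in the bulk. By \eqref{dense}, Proposition \ref{last}(ii) and $d\le n$, the function $(R-r)/n$ tends to zero in measure on the strip, in probability. Its $L^{3/2}$ norm there is bounded by a constant, so it also tends to zero in $L^1$. The average of $R$ over $\theta$ is $\#\{j:|Z_j|<e^s\}$. This function is monotone in $s$, and $r/n$ is $2$-Lipschitz. Hence $\frac1n\#\{j:|Z_j|\le e^{s_*}\}\to u$ in probability. \done

\pf{part (b)}
Let $\pi_n$ be the measure $n^{-1}d(s)\dd s\dd\theta$ on the bulk; its mass is at most $4\pi$. Put $\Er=(R-r)/d$ and $\Er_M=\Er\min(1,M/|\Er|)$ for $M\ge1$.

\step{Step 1: two estimates.}
We claim that for all deterministic functions $h=h_n$ with $|h|\le1$,
\begin{equation}\label{claim}
\limsup_{n\to\infty}\E\int|\Er_M|^{3/2}\dd\pi_n\le C,\qquad \limsup_{n\to\infty}\E\Big|\int h\,\Er_M\dd\pi_n\Big|\le CM^{-1/2},
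\end{equation}
with $C$ independent of $M$. By Proposition \ref{last}(ii), $\int_{d>K}1_{\Omega_L}\V d^{-2}\dd\pi_n\le C/K$. Use \eqref{dense}, and let $n$, $K$ and $L$ tend to infinity in this order. For each $M$ we get
\begin{equation}\label{densepart}
\lim_{K\to\infty}\limsup_{n\to\infty}\E\int_{d>K}|\Er_M|\dd\pi_n=0 .
\end{equation}
Splitting the line according to whether $s$ is within distance $t$ of some $s_j$ gives
\[
\int_{d\le K}d\dd s\le K(2t+1)N(Q)+2ne^{-t}.
\]
If $N(Q)=o(n)$, it follows that $\pi_n(d\le K)\to0$, and \eqref{densepart} proves \eqref{claim}.

Now let $|\tau|<1$. By Propositions \ref{last}(iii) and \ref{overlap}(i), we may replace $x_S$ by a standard complex Gaussian matrix $\mathbf g$ when computing conditional means of bounded continuous functions of $\Er$. The error tends to zero in probability on $\Omega_L^*$. After the replacement,
\[
\Er=\frac{\tr AG-r}d+\frac1d\sum_j\lambda_j\,(v_j^*V)(\mathbf gV+W)^{-1}(\Lambda_Su_j-\mathbf gGu_j).
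\]
Here $\|v_j^*V\|\le\nu_{v_j}$, and \eqref{orth} lets us apply Lemma \ref{gauss} to each term. Since $\omega\le C$, this variable has conditional $L^{3/2}$ norm at most $C$ and conditional mean at most $\eta_L$ in modulus. Its truncation at $M$ has conditional mean at most $\eta_L+CM^{-1/2}$ in modulus. Letting $n\to\infty$ and then $L\to\infty$ gives the first bound in \eqref{claim}.

Consider two points with $d(s),d(s')\le K$ and $|r(s)-r(s')|\ge\delta n$. By Proposition \ref{overlap}, the two Gaussian limits are independent given $\F_L$. So, uniformly over such pairs,
\[
\limsup_{n\to\infty}\big|\E\,\Er_M(\zeta)\overline{\Er_M(\zeta')}\big|\le C/M .
\]
By \eqref{basic}, two points with $d\le K$ whose values of $r$ differ by at most $2\delta n$ enclose at most $2\delta n+CK$ of the $s_j$. The integral of $d$ between them is then at most $4\delta n+CK$. So the remaining pairs in $\{d\le K\}^2$ have $\pi_n\otimes\pi_n$-measure at most $C\delta+o(1)$. Letting $\delta\to0$, we get
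\[
\limsup_{n\to\infty}\E\Big|\int_{d\le K}h\,\Er_M\dd\pi_n\Big|^2\le C/M .
\]
With \eqref{densepart}, this completes the proof of \eqref{claim}.

\step{Step 2: removing the truncation.}
Let $\varphi(\theta,u)\ge0$ be smooth, $2\pi$-periodic in $\theta$, and zero for $u\ge1-\epsilon$. Both sides of \eqref{joint} are probability measures, and $\epsilon$ is arbitrary. So it suffices to prove the one-sided bound
\begin{equation}\label{oneside}
\frac1n\sum_j\varphi(\Theta_j,F_Q(|Z_j|))\ge\frac1{2\pi}\int_0^1\!\!\int_0^{2\pi}\varphi\dd\theta\dd u-o_{\Prob}(1).
\end{equation}
Put $\phi(\zeta)=\varphi(\theta,r(s)/n)$. Choose a smooth $\chi\ge0$ supported in $[-1,1]$ with $\sum_{\ell\in\mathbb Z}\chi(s-\ell)=1$, and let $\phi_\ell=\chi(s-\ell)\phi$. These functions have uniformly bounded gradients, and constants may now depend on $\varphi$. Only those $\ell$ with $\ell-1$ in the bulk matter. For these, let $\mathcal C_\ell$ be the part of the bulk with $\ell-2\le s\le\ell+1$; its area is at least $2\pi$.

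The function $R$ has a pole of residue one at $\log Z_j$ for each $Z_j\ne0$. Hence, with integrals taken with respect to $\mathrm ds\dd\theta$,
\[
\sum_{Z_j\ne0}\phi_\ell(\log Z_j)=\frac1{2\pi}\int\phi_\ell\,r'-\frac1\pi\re\int(\partial_{\bar\zeta}\phi_\ell)\,\Er\,d .
\]
Let $\Upsilon_\ell$ be the right side with $\Er_M$ in place of $\Er$. Set
\[
\mathcal A_\ell=\mathcal C_\ell\cap\{|\Er|>M\},\qquad I_\ell=\int_{\mathcal C_\ell}|\Er_M|\,d,\qquad D_\ell=d(\ell)+\sum_{Z_j\ne0}e^{-|\ell-\log|Z_j||}.
\]
The function $(1-e^{-\zeta})^{-1}-1_{\{s>0\}}$ is locally in $L^{3/2}$ and decays like $e^{-|s|}$. Together with $r'\le Cd$, this gives a random constant $c_\ell$ with $\|R-r-c_\ell\|_{L^{3/2}(\mathcal C_\ell)}\le CD_\ell$.

Fix $\delta\in(0,1)$. Suppose first that $\mathcal A_\ell$ has area at most $\delta$. Integrating over $\mathcal C_\ell\setminus\mathcal A_\ell$ gives $|c_\ell|\le C(I_\ell+D_\ell)$. By H\"older's inequality,
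\[
\sum_{Z_j\ne0}\phi_\ell(\log Z_j)\ge\Upsilon_\ell-C\int_{\mathcal A_\ell}|R-r|\ge\Upsilon_\ell-C\delta^{1/3}(I_\ell+D_\ell).
\]
Otherwise call $\ell$ exceptional, and use only
\[
\sum_{Z_j\ne0}\phi_\ell(\log Z_j)\ge0\ge\Upsilon_\ell-C(d(\ell)+I_\ell).
\]

We now sum over $\ell$, with $n$ large. We have $\sum_\ell D_\ell\le Cn$, and \eqref{claim} gives $\E\sum_\ell I_\ell\le Cn$. By \eqref{claim} and Markov's inequality, the sum of $d(\ell)$ over exceptional $\ell$ has mean at most $Cn\delta^{-1}M^{-3/2}$. By H\"older's inequality, the sum of $I_\ell$ over them has mean at most $Cn(\delta^{-1}M^{-3/2})^{1/3}$. Finally,
\[
\frac1n\sum_\ell\Upsilon_\ell=\frac1{2\pi}\int_0^1\!\!\int_0^{2\pi}\varphi\dd\theta\dd u-\frac1\pi\re\int(\partial_{\bar\zeta}\phi)\,\Er_M\dd\pi_n,
\]
and the last term is controlled by \eqref{claim}. Letting $n\to\infty$, $M\to\infty$ and $\delta\to0$ in this order proves \eqref{oneside}. \done

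\pf{part (c)}
By part (b), we need only prove the last assertion, which is incompatible with \eqref{joint}. Pass to a subsequence with $N(Q)\ge c_0n$. We take $\theta=0$, so all matrices can be chosen real.

\step{Step 1: the variance $\V$ is bounded below.}
There are at least $c_0n$ disjoint unit intervals each containing some $s_j$. Discard the upper half of them. At a point $s$ of a remaining interval, at least $c_0n/4$ of the $s_j$ exceed $s+c_0n/5$. So $\kappa_0\ge c_0n/5$ there for large $n$. Take $\epsilon=c_0/10$. The function $\sum_je^{-|s-s_j|/2}$ has integral $4n$. We thus find a constant $K$ and a set $\mathcal S$ of measure at least $c_0n/4$ such that every $s\in\mathcal S$ satisfies
\[
\min_j|s-s_j|\le1,\qquad \sum_je^{-|s-s_j|/2}\le K,\qquad s+\epsilon/2\ \text{ is in the bulk}.
\]
For such $s$ we have $\sum_j\beta_j^{1/2}\le CK$ and $\sum_j\beta_j^2\ge c$. By Proposition \ref{last}(ii),
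\[
\V=\sum_{j,j'}\lambda_j\lambda_{j'}(v_j^*\Gamma v_{j'})(u_{j'}^*\Lambda u_j).
\]
So \eqref{iso} shows that $|\V-\sum_j\beta_j^2|\le\eta_L$ with probability $1-\eta_L$. Fix $L$ so large that, for large $n$, the event $\Omega_L^*$ has probability at least $0.99$ throughout the bulk, and $\Omega_L^*\cap\{\V\ge c\}$ has probability at least $0.99$ on $\mathcal S$.

\step{Step 2: $R$ is not determined by $\F_L$.}
Consider a limit as in Proposition \ref{last}(iii), with $s\in\mathcal S$ and $\V\ge c$. We may write it as $B=\mathbf gV+W$ and $B_1=\mathbf gV_1+W_1$, where $\mathbf g$ is a real standard Gaussian matrix of fixed size. The rational function $\tr B^{-1}B_1$ is not constant. Otherwise $\partial_t\det(B+tB_1)|_{t=0}$ would be a constant multiple of $\det B$. Expand both in the minors of $\mathbf g$, which are linearly independent polynomials. The coefficients of $\det(B+tB_1)$ are, up to signs, the Pl\"ucker coordinates of the column space of $\binom{V+tV_1}{W+tW_1}$. Since the Pl\"ucker map is an immersion, the columns of $\binom{V_1}{W_1}$ would lie in the span of those of $\binom VW$. By \eqref{orth} they would vanish, contradicting $\V\ge c$. So the limit of $\tr B^{-1}B_1$ has no atoms.

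Let a dagger denote an independent resampling of $x_S$ given $\F_L$. By compactness there is $c_1>0$ such that $\Prob(|R(s)-R^\dagger(s)|>c_1)\ge0.9$ for all $s\in\mathcal S$ and large $n$.

\step{Step 3: sign changes.}
Let $f(s)=\det(\X Q-e^s)$. Then $R-R^\dagger=(\log|f/f^\dagger|)'$ is a rational function of $e^s$, of degree at most $2n$, that vanishes at infinity. At most $6n$ points $s$ are poles of it or satisfy $|R-R^\dagger|=c_1$. Fix $\delta\le\epsilon/2$ with $6n\delta\le|\mathcal S|/10$. If $|R(s)-R^\dagger(s)|>c_1$ and $[s,s+\delta]$ contains none of these points, then
\begin{equation}\label{ratio}
\Big|\log\Big|\frac{f(s+\delta)f^\dagger(s)}{f(s)f^\dagger(s+\delta)}\Big|\Big|\ge c_1\delta .
\end{equation}
So \eqref{ratio} has probability at least $0.6$ for all $s$ in a subset of $\mathcal S$ of measure at least $|\mathcal S|/2$.

Fix such an $s$, and put $s'=s+\delta$. With probability at least $1/4$, both $\Omega_L^*$ and $\Omega_L^{*\prime}$ occur and \eqref{ratio} has conditional probability at least $1/4$ given $\F_L$. On this event $f(s)$ and $f(s')$ are nonzero $\F_L$-measurable multiples of $\det B$ and $\det B'$. Any joint limit of these determinants is a pair $(f_1,f_2)$ of nonzero real polynomials in independent Gaussian variables. Each is affine in each variable, and $f_1/f_2$ is not constant, by \eqref{ratio}.

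The product $f_1f_2$ takes both signs. Indeed, two affine functions of one variable whose product has constant sign are linearly dependent. If $f_1f_2$ had constant sign, every partial derivative of $f_1/f_2$ would therefore vanish. By compactness, $\Prob(f(s)f(s+\delta)<0)\ge c_2$ for a constant $c_2>0$. Integrating over $s$ gives
\[
\delta\,\E\#\{j:Z_j\in(0,\infty)\}\ge c_2|\mathcal S|/2\ge c_0c_2n/8 .
\]
This proves the assertion. \done

\subsection{Proof of Theorem \ref{product}}\label{p3}

It remains to identify $F_Q$ for $Q=\X_2\cdots\X_m$. Like Hanin and Jiang (2025), we follow the volumes of $k$-frames. Write $(n)_k=n!/(n-k)!$.

\begin{lemma}\label{volume}
Fix $y,\delta\in(0,1)$. Let $k\le(1-y)n$, let $V$ be a deterministic $n\times k$ isometry, and put $D=\det(V^*\X^*\X V)$. Then $\E D=(n)_k$, and there is $c>0$ such that for large $n$, uniformly in $k$ and $V$,
\[
\Prob\big(D<(n)_ke^{-\delta n}\big)\le e^{-cn}.
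\]
Under the second condition in \eqref{H}, we also have $\E\log^+\big((n)_ke^{-\delta n}/D\big)=o(n)$ uniformly.
\end{lemma}

\noindent\textbf{Proof.} By Cauchy--Binet, $D$ is the sum of the squared moduli of the $k\times k$ minors of $\X V$, and each term has mean $k!$.

Let $x$ be a row of $\X$ and $\Pi_j$ an orthogonal projection of rank $j$. Split $\xi$ into a bounded centered part and a part of small variance. This shows that $\|x\Pi_j\|^2/j\to1$ in probability as $j\to\infty$, uniformly in $\Pi_j$. It also shows that the variables $|xv|^2$, for unit vectors $v$, are uniformly integrable. Hence $\Prob(\|x\Pi_j\|^2\ge1/2)\ge c$ for all $j\ge1$.

Fix a small $\alpha<y$ and put $k'=k+\lfloor\alpha n\rfloor$. Choose $j_0$ so that $\Prob(\|x\Pi_j\|^2<(1-\alpha)j)\le\alpha/4$ for $j>j_0$. Examine $k'$ given rows of $\X V$ in turn. When the accepted rows span a subspace of codimension $j\ge1$ in $\mathbb C^k$, accept the next row if its squared distance to that subspace is at least $(1-\alpha)j$. For $j\le j_0$, use the threshold $1/2$ instead. By binomial tail bounds, with probability $1-e^{-cn}$ there are fewer than $\alpha n/2$ rejections with $j>j_0$ and fewer than $\alpha n/3$ with $j\le j_0$. We then obtain $k$ rows whose minor has squared modulus at least $c(1-\alpha)^kk!$.

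By Markov's inequality, with probability $1-2e^{-cn}$ at least half of the $k'$-sets of rows contain such a $k$-set. Each $k$-set lies in $\binom{n-k}{k'-k}$ of them. Therefore
\[
D\ge\tfrac c2(1-\alpha)^k(n)_k\Big/\binom{k'}k,
\]
which exceeds $(n)_ke^{-\delta n}$ when $\alpha$ is small and $n$ is large. This proves the tail bound.

For the last assertion, bound $D$ below by one term of the Cauchy--Binet sum. That term is a product of $k$ squared distances $\|x\Pi_j\|^2$, $1\le j\le k$, each with $x$ independent of $\Pi_j$. A unit vector has a coordinate of modulus at least $n^{-1/2}$. Conditioning on the other coordinates of $x$ gives $\E\log^+(1/\|x\Pi_1\|)\le C\log n$. An $n\times2$ isometry has a $2\times2$ submatrix with least singular value at least $1/n$. So for $j\ge2$,
\[
\Prob(\|x\Pi_j\|\le e^{-t}/n)\le\sup_w\Prob(|\xi-w|\le e^{-t})^2\le C/t^2,
\]
and $\log^+(1/\|x\Pi_j\|)$ has $L^{3/2}$ norm $O(\log n)$. By H\"older's inequality, the expectation over the exponentially unlikely event $\{D<(n)_ke^{-\delta n}\}$ is $O(\log n)$. \done

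\pf{Theorem \ref{product}}
Let $Q=\X_2\cdots\X_m$, with $Q=I$ if $m=1$. Let $Q_{\mathcal I}$ consist of the columns of $Q$ indexed by $\mathcal I$, and put $p_k=\sum_{|\mathcal I|=k}\det(Q_{\mathcal I}^*Q_{\mathcal I})$. Applying the factors one at a time writes each term as a product of $m-1$ variables, each conditionally distributed as a $D$ in Lemma \ref{volume}. Thus $\E(k!\,p_k)=(n)_k^m$. By Markov's inequality, with probability tending to one,
\[
k!\,p_k\le n^2(n)_k^m\quad\text{for all }k .
\]
Fix $y\in(0,1)$ and let $k=\lfloor(1-y)n\rfloor$. Each term of $p_k$ is at least $((n)_ke^{-2\delta n})^{m-1}$ with probability tending to one, uniformly in $\mathcal I$. If $\log m=o(n)$, this follows from Lemma \ref{volume} and a union bound. Otherwise it follows from the last assertion of the lemma and Markov's inequality. So with probability tending to one, at least half of the terms satisfy this bound. For this $k$, therefore,
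\[
\log(k!\,p_k)\ge m\log(n)_k-o_{\Prob}(nm).
\]

Define
\[
\Psi(t)=\max_{\kappa\ge0}\big[\log\det(t^2+\kappa Q^*Q)-\kappa\big].
\]
Expanding the determinant and using $\max_\kappa\kappa^ke^{-\kappa}=(k/e)^k$, we get
\[
\Psi(t)=\max_k\big[\log(k!\,p_k)+(n-k)\log t^2\big]+O(\log n).
\]
The two bounds on $p_k$ now show that for $0<y<1$, in probability,
\begin{equation}\label{pot}
\frac1{nm}\Psi\big((ny)^{m/2}\big)-\log n\ \longrightarrow\ \max_{0\le x\le1}\Big[\int_x^1\log u\dd u+x\log y\Big]=\int_0^1\log\max(u,y)\dd u .
\end{equation}

If $Q$ can be singular, replace it by $Q+\delta_nI$, where $\delta_n$ is deterministic and chosen to make it almost surely invertible. By continuity, $\delta_n$ can be taken so small that \eqref{pot} still holds, that $\E\tr Q^*Q\le2n^m$, and that the measures in the theorem change by $o_{\Prob}(1)$ on continuous test functions with compact support in the positive radii. Such test functions suffice, because the claimed limits give no mass to radius zero.

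The maximum defining $\Psi(t)$ is attained at the $\kappa(t)$ of \eqref{FQ}. Hence the left side of \eqref{pot} is convex in $\log y$, with derivative $F_Q((ny)^{m/2})$. Derivatives of convex functions converge where the limit is differentiable. By monotonicity,
\begin{equation}\label{Flimit}
\sup_{y\ge0}\big|F_Q\big((ny)^{m/2}\big)-\min(y,1)\big|\to0\quad\text{in probability}.
\end{equation}

Theorem \ref{general} holds for every deterministic sequence, so it applies conditionally on $Q$, with $\X=\X_1$. Together with \eqref{Flimit}, it proves part (a), and part (b) when $|\tau|<1$.

Finally, let $m=o(n)$. Since $nF_Q(t)=\sum_jt^2/(t^2+\kappa(t)\sigma_j^2)$, at most $2nF_Q(t)$ of the numbers $n\sigma_j^2$ lie below $t^2$. By \eqref{Flimit}, at most $2yn+o_{\Prob}(n)$ of them lie below $(ny)^m$. Since $\E\sum_j\sigma_j^2\le2n^m$, the expected number above $n^m/y$ is at most $2yn$. The others occupy $O(m\log(1/y)+1)=o(n)$ of the intervals counted by $N(Q)$. As $y$ is arbitrary, $N(Q)=o_{\Prob}(n)$, and Theorem \ref{general}(b) applies again. \done

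\end{document}
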